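\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\title{A short proof of the Perarnau--Reed theorem\\ on spanning $\F$-free subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perarnau and Reed showed that, for a suitable graph $J$ on $\Theta(d)$ vertices, every $d$-regular graph has a spanning subgraph of minimum degree $\Omega(\delta(J))$ with a locally injective homomorphism to $J$. We give a short proof that uses one greedy coloring, one random coloring and one application of the Local Lemma. It requires no regularity of either graph, and a logarithmic lower bound on $\delta(J)$ suffices.
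\end{abstract}

\section{Introduction}

Let $G$ be a $d$-regular graph. A maximum cut keeps at least half of the edges at each vertex, so all odd cycles of $G$ can be destroyed at the price of a factor of two in the minimum degree. Destroying bipartite subgraphs costs more. Given a family $\F$ of graphs, each with at least one edge, call a graph \emph{$\F$-free} if none of its subgraphs is isomorphic to a member of $\F$, and write $\ex(d,\F)$ for the largest size of an $\F$-free graph of order $d$. Foucaud, Krivelevich and Perarnau proposed that, up to a constant factor, the cost is highest when $G$ is a clique.

\begin{conjecture}[\cite{fkp}]\label{conj}
Each family $\F$ has a constant $c_\F>0$ such that all $d$-regular graphs contain a spanning $\F$-free subgraph of minimum degree at least $\lfloor c_\F\ex(d,\F)/d\rfloor$.\footnote{The rounding matters only when $\ex(d,\F)/d$ is bounded, and it is needed there: take $\F=\{K_{1,2}\}$ and a clique of odd order.}
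\end{conjecture}

For families of short cycles, Kun~\cite{kun} obtained a minimum degree polynomial in $d$, and the authors of~\cite{fkp} came within a factor of $\log d$ of the conjecture. Perarnau and Reed~\cite{pr} removed this factor by passing to a question about homomorphisms.

A \emph{locally injective homomorphism} from $H$ to $J$ is a map $V(H)\to V(J)$ that sends edges to edges and is injective on each neighborhood of $H$. We write $H\to J$ when such a map exists. These maps compose, so the relation is transitive. The main theorem of~\cite{pr} reads as follows.

\begin{theorem}[Perarnau and Reed~\cite{pr}]\label{thm:pr}
Fix a family $\F$ and constants $\eps>0$, $\beta\ge1$ and $\alpha\ge25\beta^2$, and take $d$ sufficiently large. Suppose that $J$ has $\alpha d$ vertices, that $\delta(J)>d^{\eps}$ and $\Delta(J)\le\beta\delta(J)$, and that $F\not\to J$ for all $F\in\F$. Then each $d$-regular graph has a spanning subgraph $H$ such that $\delta(H)=\Omega(\delta(J))$ and $F\not\to H$ for all $F\in\F$.
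\end{theorem}

Their proof passes to a bipartite subgraph and colors its two sides by different procedures. The second procedure runs for $O(\log d)$ random rounds while maintaining several invariants, and the analysis uses the inequalities of Talagrand and McDiarmid. We give a proof with a single random round, in which the only concentration inequality is Chernoff's. It yields a stronger statement. (Logarithms are natural, and the constants are not optimized.)

\begin{theorem}\label{thm:general}
Let $n\ge2$, and let $G$ and $J$ be graphs with $\Delta(G)\le n$ and $|V(J)|\le n$. If
\[
k:=\frac{\delta(G)\,\delta(J)}{n}\ \ge\ 10^5\log n,
\]
then $G$ has a spanning subgraph $H$ with $H\to J$ and $\delta(H)\ge k/1250$.
\end{theorem}

The idea is to repair a random coloring with colors that were chosen beforehand. We first give \emph{every} vertex of $G$ a backup color, greedily and from a reserved palette. Each vertex then draws a random color from the remaining palette, and switches to its backup if the random color causes too many conflicts. The backups do not depend on the random choices, so the repair is local and takes one step.

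Following~\cite{pr}, call $\F$ \emph{closed} if $F\not\to J$ whenever $F\in\F$ and $J$ is $\F$-free. For such families we recover the application to Conjecture~\ref{conj}, and extend it to irregular graphs, as Perarnau and Reed expected to be possible.

\begin{theorem}\label{thm:closed}
Let $\F$ be closed, and let $G$ have minimum degree $\delta$ and maximum degree $\Delta\ge2$. If $\delta\ex(\Delta,\F)\ge10^5\Delta^2\log\Delta$, then $G$ has a spanning $\F$-free subgraph $H$ with
\[
\delta(H)\ge\frac{\delta\ex(\Delta,\F)}{1250\,\Delta^2}.
\]
In particular, Conjecture~\ref{conj} holds for every closed family that is finite, or contains a forest, or satisfies $\ex(d,\F)\ge10^5d\log d$ for all large $d$.
\end{theorem}

Here are two examples.
\begin{itemize}
\item[-] The family $\{C_3,\dots,C_{g-1}\}$ is closed, since a non-backtracking closed walk contains a cycle no longer than itself. For these families, Theorem~\ref{thm:closed} gains a factor of $\log\Delta$ over~\cite[Theorem~4]{fkp}, and replaces $\log^4\Delta$ by $\log\Delta$ in its hypothesis.
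\item[-] The family $\{K_{a,b}\}$ is closed, since any two vertices of $K_{a,b}$ are adjacent or have a common neighbor. If $b\ge a\ge2$ and $b>(a-1)!$, then $\ex(d,\{K_{a,b}\})=\Theta(d^{2-1/a})$~\cite{ars}. So $d$-regular graphs have spanning $K_{a,b}$-free subgraphs of minimum degree $\Omega(d^{1-1/a})$, as in~\cite{pr}.
\end{itemize}

In~\cite{pr}, the application to closed families is stated with no mention of finiteness. It is deduced there from the bound $\ex(d,\F)>d^{1+\eps}$ for families containing no forest. This bound holds for finite families, but can fail for infinite ones, such as the family of all cycles. Theorem~\ref{thm:closed} covers every family to which that deduction applies. Neither argument treats infinite families in the range $d\ll\ex(d,\F)\ll d\log d$.

\medskip
\noindent\textbf{Related work.} Several ingredients of our proof come from earlier papers.
\begin{itemize}
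\item[-] Coloring $G$ at random with the vertices of an extremal graph, and keeping only edges that respect its adjacencies, is the method of~\cite{fkp}.
\item[-] Our crowded vertices are an ordered variant of the vertices that are uncolored in~\cite{pr}. The double counting in Lemma~\ref{lem:count}, its use for greedy coloring, and the permutation of colors in Lemma~\ref{lem:bad} are all adapted from the first phase of that paper. Kang and Perarnau~\cite{kp} also use a random step followed by a greedy one, to treat what is essentially the case of complete $J$.
\item[-] Setting colors aside in order to finish a coloring is a standard device; see~\cite{mr}.
\end{itemize}
The new point is that the greedy coloring comes first and covers the whole graph. This is what removes the iteration.

\section{Proof of Theorems~\ref{thm:pr} and~\ref{thm:closed} assuming Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:pr}]
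Take $n=\alpha d$. Then $k=\delta(J)/\alpha>d^\eps/\alpha$, which exceeds $10^5\log n$ for large $d$. Theorem~\ref{thm:general} gives a spanning subgraph $H\to J$ with $\delta(H)\ge\delta(J)/(1250\alpha)$. If $F\to H$, then $F\to J$, so $F\notin\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Start with an $\F$-free graph with $\Delta$ vertices and $\ex(\Delta,\F)$ edges, and repeatedly delete vertices of degree less than $\ex(\Delta,\F)/\Delta$. This deletes fewer than $\ex(\Delta,\F)$ edges. It therefore leaves a nonempty $\F$-free graph $J$ with $|V(J)|\le\Delta$ and $\delta(J)\ge\ex(\Delta,\F)/\Delta$. Theorem~\ref{thm:general} with $n=\Delta$ gives a spanning subgraph $H\to J$ of the required minimum degree. A copy of $F\in\F$ in $H$ would give $F\to J$, which is impossible because $\F$ is closed.

Taking $\delta=\Delta=d$ proves the bound of Conjecture~\ref{conj} whenever $d\ge2$ and $\ex(d,\F)\ge10^5d\log d$. If $\F$ is finite and contains no forest, this inequality holds for all large $d$. Indeed, graphs of sufficiently large girth are then $\F$-free, and Erd\H{o}s~\cite{erdos} showed that for each $g$ there is $\eps>0$ such that, for all large $d$, some graph of order $d$ and girth at least $g$ has at least $d^{1+\eps}$ edges. If $d$ is bounded, or if $\F$ contains a forest, then $\ex(d,\F)/d$ is bounded. In these cases the edgeless subgraph suffices when $c_\F$ is small.
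\end{proof}

\section{Notation and Probabilistic Tools}

We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$ in $G$, and use a subscript for other graphs. Colorings are vertex colorings and need not be proper. We need two standard facts; see~\cite[Theorems~2.1 and~2.10]{jlr} for the first and~\cite{mr} for the second.

\begin{lemma}[Chernoff's inequality]\label{lem:chernoff}
A binomial or hypergeometric random variable $X$ with mean $\mu$ satisfies $\Pr(X\le\mu/2)\le e^{-\mu/8}$.
\end{lemma}

\begin{lemma}[Lov\'asz Local Lemma]\label{lem:lll}
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D\ge1$ of the others. If $4pD\le1$, then some outcome avoids all of them.
\end{lemma}

\section{Proof of Theorem~\ref{thm:general}}

Let $G$, $J$, $n$ and $k$ be as in the theorem. Since $\delta(G)$ and $\delta(J)$ are at most $n$, we have
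\begin{equation}\label{eq:k}
\delta(G)\ge k,\qquad \delta(J)\ge k,\qquad e^{-k/16}\le e^{-k/5000}\le n^{-20}.
\end{equation}

\subsection{Outline of the proof}

Fix a linear order on $V(G)$. Under a given coloring of $G$, we say that
\begin{itemize}
\item[-] a vertex $v$ is \emph{blocked at} its neighbor $u$ if some vertex of $N(u)$ precedes $v$ and has the same color as $v$;
\item[-] a vertex $v$ is \emph{crowded} if it is blocked at $d(v)/8$ or more of its neighbors;
\item[-] an edge is \emph{clear} if neither of its ends is blocked at the other.
\end{itemize}
The vertices joined to $u$ by clear edges have distinct colors, because of two such vertices with equal colors the later one would be blocked at $u$. So if the colors are the vertices of a graph, then the coloring is a locally injective homomorphism on the clear edges whose ends have adjacent colors. We must find a coloring with many such edges at each vertex. Phase~I prepares the backup colors, and Phase~II makes the random choices.

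\subsection{Phase I: The backup coloring}

We begin by making room for two palettes.

\begin{lemma}\label{lem:palette}
There are a disjoint union $J'$ of copies of $J$ and a partition $V(J')=P\cup Q$ such that $18n\le|P|=|Q|\le19n$ and every vertex of $J'$ has at least $\delta(J)/4$ neighbors in $P$.
\end{lemma}

\begin{proof}
Add copies of $J$ two at a time until there are at least $36n$ vertices. The total is then even and at most $38n$. Let $P$ be a uniformly random half of the vertices. The number of neighbors that a given vertex has in $P$ is hypergeometric with mean at least $\delta(J)/2$. By Lemma~\ref{lem:chernoff} and~\eqref{eq:k}, some vertex has fewer than $\delta(J)/4$ with probability at most $38n\,e^{-\delta(J)/16}\le38n^{-19}<1$.
\end{proof}

Fix $J'$, $P$ and $Q$ as in the lemma. The next observation is used in both phases.

\begin{lemma}\label{lem:count}
Suppose that the vertices preceding $v$ have been colored. Then at most $n$ choices of a color for $v$ make it blocked at a given neighbor, and at most $8n$ choices make it crowded.
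\end{lemma}

\begin{proof}
The first claim holds because $\Delta(G)\le n$. Hence there are at most $d(v)n$ pairs $(u,c)$ such that giving $v$ the color $c$ makes it blocked at $u$. A color that makes $v$ crowded lies in at least $d(v)/8$ of these pairs.
\end{proof}

Since $|Q|>8n$, we can color the vertices greedily in order to obtain a coloring $\psi\colon V(G)\to Q$ under which no vertex is crowded. We fix $\psi$ from now on.

\subsection{Phase II: The random coloring}

Choose $\chi(v)\in P$ uniformly and independently for each $v\in V(G)$, and set
\[
\varphi(v)=
\begin{cases}
\psi(v)&\text{if $v$ is crowded under $\chi$,}\\
\chi(v)&\text{otherwise.}
\end{cases}
\]
The palettes are disjoint, so two vertices with the same color under $\varphi$ either both took it from $\chi$ or both took it from $\psi$. Consequently,
\begin{itemize}
\item[$(*)$] if $v$ is blocked at $u$ under $\varphi$, then it is blocked at $u$ under whichever of $\chi$ and $\psi$ supplied its color. In particular, no vertex is crowded under $\varphi$.
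\end{itemize}
For $v\in V(G)$, define
\[
C_v=P\cap\{\varphi(u):\ uv\text{ is a clear edge under }\varphi\}.
\]
We show that $C_v$ is likely to be large, and that it is uniformly distributed given its size.

\begin{lemma}\label{lem:large}
For each $v\in V(G)$, we have $\Pr(|C_v|<d(v)/8)\le n^{-20}$.
\end{lemma}

\begin{proof}
Call $u\in N(v)$ \emph{good} if, under $\chi$, it is neither crowded nor blocked at $v$. Reveal $\chi$ one vertex at a time, in order. Whether $u$ is good is decided when $\chi(u)$ is revealed. By Lemma~\ref{lem:count}, whatever the earlier colors are, $u$ is good with probability at least $1-9n/|P|\ge1/2$. The number of good neighbors therefore stochastically dominates $\mathrm{Bin}(d(v),1/2)$. By Lemma~\ref{lem:chernoff} and~\eqref{eq:k}, it exceeds $d(v)/4$ except with probability at most $e^{-d(v)/16}\le n^{-20}$.

Suppose that it does exceed $d(v)/4$. Each good $u$ has $\varphi(u)=\chi(u)\in P$ and, by $(*)$, is not blocked at $v$ under $\varphi$. Again by $(*)$, the vertex $v$ is blocked under $\varphi$ at fewer than $d(v)/8$ neighbors. Thus more than $d(v)/8$ good vertices are joined to $v$ by clear edges. Their colors are distinct and belong to $C_v$.
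\end{proof}

Let $E_v$ be the event that some vertex of $J'$ has fewer than $k/1250$ neighbors in $C_v$.

\begin{lemma}\label{lem:bad}
For each $v\in V(G)$, we have $\Pr(E_v)\le39n^{-19}$.
\end{lemma}

\begin{proof}
Let $\pi$ be a permutation of $P$, extended by the identity on $Q$. Being blocked depends only on which vertices have equal colors. So replacing $\chi$ by $\pi\circ\chi$ preserves the crowded vertices, replaces $\varphi$ by $\pi\circ\varphi$, preserves the clear edges, and replaces $C_v$ by $\pi(C_v)$. As $\pi\circ\chi$ and $\chi$ have the same distribution, so do $\pi(C_v)$ and $C_v$. Hence, conditional on $|C_v|=s$, the set $C_v$ is a uniformly random $s$-subset of $P$.

Condition on such a value $s\ge d(v)/8$. For each $x\in V(J')$, the variable $|N_{J'}(x)\cap C_v|$ is then hypergeometric, with mean
\[
|N_{J'}(x)\cap P|\cdot\frac{s}{|P|}\ \ge\ \frac{\delta(J)}{4}\cdot\frac{\delta(G)}{8\cdot19n}\ \ge\ \frac{k}{625}.
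\]
By Lemma~\ref{lem:chernoff}, it is less than $k/1250$ with probability at most $e^{-k/5000}\le n^{-20}$. Summing over the at most $38n$ choices of $x$ and using Lemma~\ref{lem:large}, we get $\Pr(E_v)\le(38n+1)n^{-20}\le39n^{-19}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $\psi$ is fixed, $\varphi(w)$ is determined by the values of $\chi$ within distance $2$ of $w$. The set $C_v$ is determined by the values of $\varphi$ within distance $2$ of $v$. So $E_v$ is determined by the values of $\chi$ within distance $4$ of $v$, and it is mutually independent of the events $E_w$ with $w$ at distance more than $8$ from $v$. This excludes at most $n+n^2+\dots+n^8\le2n^8$ other events. As
\[
4\cdot39n^{-19}\cdot2n^8=312\,n^{-11}<1,
\]
Lemma~\ref{lem:lll} gives a choice of $\chi$ for which no $E_v$ occurs.

Let $H$ be the spanning subgraph of $G$ formed by the edges $uv$ that are clear under $\varphi$ and satisfy $\varphi(u)\varphi(v)\in E(J')$. Then $\varphi$ is a locally injective homomorphism from $H$ to $J'$. Also $J'\to J$, by mapping each copy of $J$ onto $J$, and so $H\to J$. Finally, each color in $N_{J'}(\varphi(v))\cap C_v$ appears on a neighbor of $v$ in $H$. Since $E_v$ does not occur, $d_H(v)\ge k/1250$ for every vertex $v$.
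\end{proof}

\begin{thebibliography}{9}

\bibitem{ars}
N.~Alon, L.~R\'onyai, and T.~Szab\'o, \emph{Norm-graphs: variations and applications}, Journal of Combinatorial Theory, Series B \textbf{76} (1999), 280--290.

\bibitem{erdos}
P.~Erd\H{o}s, \emph{Graph theory and probability}, Canadian Journal of Mathematics \textbf{11} (1959), 34--38.

\bibitem{fkp}
F.~Foucaud, M.~Krivelevich, and G.~Perarnau, \emph{Large subgraphs without short cycles}, SIAM Journal on Discrete Mathematics \textbf{29} (2015), 65--78; arXiv:1401.4928.

\bibitem{jlr}
S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

\bibitem{kp}
R.~J. Kang and G.~Perarnau, \emph{Decomposition of bounded degree graphs into $C_4$-free subgraphs}, European Journal of Combinatorics \textbf{44} (2015), 99--105; arXiv:1408.1983.

\bibitem{kun}
G.~Kun, \emph{Expanders have a spanning Lipschitz subgraph with large girth}, arXiv:1303.4982 (2013).

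\bibitem{mr}
M.~Molloy and B.~Reed, \emph{Graph colouring and the probabilistic method}, Springer, 2002.

\bibitem{pr}
G.~Perarnau and B.~Reed, \emph{Existence of spanning $\F$-free subgraphs with large minimum degree}, Combinatorics, Probability and Computing \textbf{26} (2017), 448--467; arXiv:1404.7764.

\end{thebibliography}

\end{document}
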